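\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amscd,amsthm}

\title[A short proof of the Fulton-MacPherson model]{A short proof of the Fulton-MacPherson model for the embedding tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Maps}{\operatorname{Maps}}
\newcommand{\Rmod}{\operatorname{Rmod}}
\newcommand{\hRmod}{\operatorname{hRmod}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
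\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy

\begin{abstract}
We give a short and elementary proof of Turchin's theorem that the stages of the embedding tower are spaces of derived maps between truncated Fulton-MacPherson modules.
\end{abstract}

\maketitle

\section*{Organization of the paper}

Section~\ref{s1} recalls Weiss' formula for the Taylor tower and three formal properties of derived maps of right modules. In Section~\ref{s2} we state Theorem~\ref{t_main}, which is V.~Turchin's result~\cite[Theorem~2.1]{Turchin} with its framed, oriented and parallelized cases treated at once. There we also compare our argument with the earlier ones and reduce the theorem to two propositions. The first says that the configuration module of a manifold is the homotopy colimit of the modules of the unions of balls in it. It is proved in Section~\ref{s3} by a Mayer-Vietoris induction. The second is the theorem for a union of balls. It is proved in Section~\ref{s4} by rescaling. The proof needs no special cofibrant model, no comparison with the discs operad, and no theorem of manifold calculus. Section~\ref{s5} obtains the sheaf property of the tower as a by-product.

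\section{The Taylor tower and derived maps of right modules}\label{s1}

Manifolds are smooth and second countable, and have no boundary unless corners are mentioned. Spaces are compactly generated, embedding spaces carry the weak $C^\infty$ topology, and \emph{equivalence} means weak homotopy equivalence. Homotopy limits and colimits are given by the Bousfield-Kan formulas.

Let $M$ be an $m$-manifold and $0\leq k\leq\infty$. Write $\calO_k(M)$ for the poset of open subsets of $M$ diffeomorphic to a finite disjoint union of at most $k$ copies of $\R^m$, the empty set included. For a cofunctor $F$ on the open subsets of $M$, Weiss~\cite{Weiss} sets
\begin{equation}\label{eq_Tk}
T_kF(M)=\holim_{U\in\calO_k(M)}F(U).
\end{equation}
The canonical map $F\to T_kF$ is the one called the \emph{homotopy $\J_k$-sheafification} in~\cite{Turchin}. (There the limit is indexed by parametrized unions of balls in $M$. Forgetting the parametrization is an equivalence of indexing categories.) Each chain of $\calO_\infty(M)$ lies in some $\calO_k(M)$ with $k$ finite, so $T_\infty F$ is the limit of the tower of fibrations $\dots\to T_1F\to T_0F$. Hence the limit of the tower needs no separate treatment.

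A topological operad $\F$ determines a topological category $\bbF$ with objects $0,1,2,\dots$ and morphism spaces
\begin{equation}\label{eq_category}
\bbF(j,\ell)=\coprod_{\varphi\colon\{1,\dots,j\}\to\{1,\dots,\ell\}}\ \prod_{i=1}^{\ell}\F(\varphi^{-1}(i)).
\end{equation}
A \emph{right module} is a continuous cofunctor from $\bbF$ to spaces. A \emph{$k$-truncated} one is defined only on the objects $j\leq k$. Let $\Rmod_{\leq k}(A,B)$ be the space of maps of $k$-truncated modules, and let $\hRmod_{\leq k}(A,B)$ be the space of maps to $B$ from the usual bar resolution of $A$. Explicitly, it is the totalization, formed with cofaces only, of
\begin{equation}\label{eq_cobar}
[r]\longmapsto\prod_{j_0,\dots,j_r\leq k}\Maps\bigl(\bbF(j_0,j_1)\times\dots\times\bbF(j_{r-1},j_r)\times A(j_r),\,B(j_0)\bigr).
\end{equation}
When the components of $\F$ and $A$ are manifolds with corners, the bar resolution is a cofibrant replacement in the projective model structure, so this is the usual derived mapping space. It receives a natural map from $\Rmod_{\leq k}(A,B)$. We use three standard properties.

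\begin{itemize}
\item[(a)] \emph{An equivalence $A\to A'$ of modules whose components have $CW$ homotopy type induces an equivalence $\hRmod_{\leq k}(A',B)\to\hRmod_{\leq k}(A,B)$.} Indeed, it induces a homotopy equivalence on each term of~\eqref{eq_cobar}.

\item[(b)] \emph{For a diagram of modules $A_p$ one has $\hRmod_{\leq k}(\hocolim_p A_p,B)\cong\holim_p\hRmod_{\leq k}(A_p,B)$.} This is the exponential law applied to~\eqref{eq_cobar}.

\item[(c)] \emph{For $\ell\leq k$ the map $B(\ell)\cong\Rmod_{\leq k}(\bbF(\bullet,\ell),B)\to\hRmod_{\leq k}(\bbF(\bullet,\ell),B)$ is an equivalence.} This is the Yoneda lemma: inserting the identity of $\ell$ gives an extra degeneracy.
\end{itemize}

\section{Configuration modules and the embedding tower}\label{s2}

Let $C(j,M)$ be the space of $j$ distinct labeled points in $M$, and $C[j,M]$ its Axelrod-Singer-Fulton-MacPherson compactification. We recall its basic features from~\cite{Sinha}. It is a manifold with corners whose interior is $C(j,M)$, it projects to $M^{\times j}$, and it is functorial for embeddings. The construction is local. For an open $U\subset M$ the space $C[j,U]$ is the preimage of $U^{\times j}$, and for a disjoint union $U=U_1\amalg\dots\amalg U_\ell$ one has
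\begin{equation}\label{eq_split}
C[j,U]=\coprod_{\varphi\colon\{1,\dots,j\}\to\{1,\dots,\ell\}}\ \prod_{i=1}^{\ell}C[\varphi^{-1}(i),U_i].
\end{equation}
A configuration $x\in C(j,\R^m)$ has directions $\frac{x_a-x_b}{|x_a-x_b|}\in S^{m-1}$ and ratios $\frac{|x_a-x_b|}{|x_a-x_c|}\in[0,\infty]$. Together they form a point $\kappa(x)$ of a product $K$ of spheres and intervals. The space $C[j,\R^m]$ is the closure of the graph of $\kappa$ in $(\R^m)^{\times j}\times K$. The component $\F_m(j)$ of the Fulton-MacPherson operad~\cite{GetzJon,Salvatore} is the closure of the image of $\kappa$ in $K$.

Fix a closed subgroup $G\subset\GL_m$, and suppose that the frame bundle of $M$ is reduced to $G$. The framed, oriented and parallelized cases are $G=\GL_m$, $\GL_m^+$ and $\{1\}$. The first imposes no condition on $M$. Let $\F_m^G$ be the suboperad of the framed Fulton-MacPherson operad with components $\F_m(j)\times G^{\times j}$. From now on $\bbF$, $\Rmod$ and $\hRmod$ refer to this operad.

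Let $C^G[j,M]\to C[j,M]$ be the principal $G^{\times j}$-bundle of configurations with a $G$-frame at each point. For a manifold $N$ of dimension $\geq m$, let
$$
\calN(j)=C^{m\_fr}[j,N]
$$
be the bundle over $C[j,N]$ of configurations with a linear injection $\R^m\to T_yN$ at each point $y$. Both sequences are right $\F_m^G$-modules. An operation $(c;g_1,\dots,g_r)$ replaces a point with frame $\alpha$ by the infinitesimal configuration $\alpha(c)$ with frames $\alpha g_1,\dots,\alpha g_r$. For $r=0$ it deletes the point. An embedding $f\colon M\to N$ induces a module map $ev_f\colon C^G[\bullet,M]\to\calN$. Put
$$
R_k(M)=\hRmod_{\leq k}\bigl(C^G[\bullet,M],\calN\bigr),
$$
and let $e$ be the composite
$$
\Emb(M,N)\xrightarrow{\ ev\ }\Rmod_{\leq k}\bigl(C^G[\bullet,M],\calN\bigr)\longrightarrow R_k(M).
$$
Open subsets of $M$ inherit the $G$-structure, and $e$ is a natural transformation of cofunctors on them.

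\begin{theorem}[Turchin~\cite{Turchin}]\label{t_main}
For every $0\leq k\leq\infty$, the right and bottom arrows of the commutative square
\begin{equation}\label{eq_main}
\begin{CD}
\Emb(M,N) @>{e}>> R_k(M)\\
@VVV @VVV\\
T_k\Emb(M,N) @>{T_ke}>> T_kR_k(M)
\end{CD}
\end{equation}
are equivalences. Thus $e$ is equivalent to the homotopy $\J_k$-sheafification $\Emb(M,N)\to T_k\Emb(M,N)$, and for $k=\infty$ one gets
$$
T_\infty\Emb(M,N)\simeq\hRmod\bigl(C^G[\bullet,M],C^{m\_fr}[\bullet,N]\bigr).
$$
\end{theorem}

The square is strictly natural for embeddings of $N$ and for codimension zero embeddings of $M$ preserving the $G$-structure. It also commutes with the restriction maps that lower $k$, so the theorem is an equivalence of towers.

Two routes to this result are in the literature. Turchin builds a cofibrant module of configurations with hairs, proves a sheaf property by a partition of unity adapted to the hairs, and concludes by Weiss' theory of polynomial functors. P.~Boavida de Brito and M.~Weiss~\cite{BW} prove the analogous statement for the framed discs operad. They construct good $k$-covers from a Riemannian metric and then compare their tower with~\eqref{eq_Tk}. To reach Theorem~\ref{t_main} from there, or from the $\infty$-categorical treatments of discs in~\cite{Arakawa,KK}, one must still change the operad and both modules. In~\cite[Section~2]{Turchin} this is done with Boardman-Vogt zigzags~\cite{Salvatore} and a Quillen equivalence~\cite{Fresse}.

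From~\cite[Section~5]{BW} we take the idea of decomposing the source module one arity at a time and then applying~(a)--(c). From~\cite[Section~4]{Turchin} we take the comparison of the module of a union of balls with a free module. Covering a configuration space by the configuration spaces of unions of balls is a familiar device in factorization homology~\cite{Lurie,AF}. The shortcut is to apply this cover directly to the compactified spaces and to index it by the very poset that appears in~\eqref{eq_Tk}. Only the following two statements are then needed.

\begin{proposition}\label{p_cover}
For every integer $0\leq j\leq k$, the map
$$
\hocolim_{U\in\calO_k(M)}C^G[j,U]\longrightarrow C^G[j,M]
$$
is an equivalence.
\end{proposition}

\begin{proposition}\label{p_balls}
For every $U\in\calO_k(M)$, the map $e\colon\Emb(U,N)\to R_k(U)$ is an equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_main}]
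By~(b), the right arrow of~\eqref{eq_main} is obtained by applying $\hRmod_{\leq k}(-,\calN)$ to the module map $\hocolim_U C^G[\bullet,U]\to C^G[\bullet,M]$. It is an equivalence by Proposition~\ref{p_cover} and~(a). The bottom arrow is the homotopy limit of the equivalences of Proposition~\ref{p_balls}.
\end{proof}

\section{Proof of Proposition~\ref{p_cover}}\label{s3}

The lemma below is a form of the theorem of Dugger and Isaksen on complete covers~\cite[Proposition~4.6]{DI}, and a special case of~\cite[Theorem~A.3.1]{Lurie}. We prove it directly, by an induction in the tradition of the Mayer-Vietoris arguments of~\cite{May}.

Call a map \emph{$n$-connected} if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$, for all base points. We need the following textbook fact~\cite[Theorem~6.7.9]{tomDieck}.

\begin{itemize}
\item[$(*)$] \emph{Let $n\geq1$. If a map of diagrams $(A_0\leftarrow A_{01}\to A_1)\to(B_0\leftarrow B_{01}\to B_1)$ is $n$-connected at both ends and $(n-1)$-connected in the middle, then it is $n$-connected on homotopy pushouts.}
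\end{itemize}

To see this, recall that up to equivalence an $n$-connected map is an attachment of cells of dimension $>n$. Changing the two ends of the double mapping cylinder attaches such cells. Changing the middle then attaches products of an interval with cells of dimension $>n-1$.

\begin{lemma}\label{l_cover}
Let $X$ be a manifold with corners and $\{X_p\}_{p\in P}$ an open cover indexed by a poset, with $X_p\subset X_q$ for $p\leq q$. Assume that each point of $X_p\cap X_q$ lies in some $X_r$ with $r\leq p$ and $r\leq q$. Then $\hocolim_{p\in P}X_p\to X$ is an equivalence.
\end{lemma}

\begin{proof}
A \emph{lower set} is a subset $Q\subset P$ such that $p\leq q\in Q$ implies $p\in Q$. For each lower set consider the projection
$$
f_Q\colon\ E_Q=\hocolim_{p\in Q}X_p\ \longrightarrow\ X_Q=\bigcup_{p\in Q}X_p.
$$
The space $E_Q$ is glued from the pieces $X_{p_0}\times\Delta^r$, one for each chain $p_0<\dots<p_r$ in $Q$. If $Q=\langle p\rangle:=\{q\mid q\leq p\}$, then $Q$ has a greatest element and $f_Q$ is an equivalence.

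Let $Q$ and $Q'$ be lower sets. A chain in $Q\cup Q'$ lies in whichever of them contains its top element. So $E_{Q\cup Q'}$ is the union of $E_Q$ and $E_{Q'}$ along $E_{Q\cap Q'}$, and the inclusions are cofibrations. Likewise $X_{Q\cup Q'}$ is the union of the open sets $X_Q$ and $X_{Q'}$, whose intersection is $X_{Q\cap Q'}$ by the hypothesis. Both unions are therefore homotopy pushouts (for the second, see~\cite[Proposition~4G.2]{Hatcher}).

We show by induction on $n$ that \emph{every} $f_Q$ is $n$-connected. For $n=0$ this holds because $f_Q$ is surjective. Assume it for $n-1$.

First let $Q=\langle p_1\rangle\cup\dots\cup\langle p_s\rangle$, and use induction on $s$, the case $Q=\emptyset$ being trivial. Put $Q'=\langle p_1\rangle\cup\dots\cup\langle p_{s-1}\rangle$. The maps $f_{Q'}$ and $f_{\langle p_s\rangle}$ are $n$-connected. The map $f_{Q'\cap\langle p_s\rangle}$ is $(n-1)$-connected by the induction on $n$. So $f_Q$ is $n$-connected by~$(*)$.

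An arbitrary lower set $Q$ is the directed union of lower sets $Q'$ of this finitely generated kind. A compact subset of $X_Q$ lies in some $X_{Q'}$, since these sets are open. A compact subset of $E_Q$ lies in some $E_{Q'}$, since its image in the nerve of $Q$ lies in a finite subcomplex. Passing to the colimit of homotopy groups shows that $f_Q$ is $n$-connected. This completes the induction, and the case $Q=P$ is the lemma.
\end{proof}

Now take $X=C^G[j,M]$, $P=\calO_k(M)$ and $X_U=C^G[j,U]$. A configuration $x\in X$ lies over a finite set $S\subset M$ of at most $j\leq k$ points, and $x\in X_U$ exactly when $S\subset U$. Inside any open set $W\supset S$, small disjoint balls around the points of $S$ form an element of $\calO_k(M)$. Taking $W=M$ shows that the $X_U$ cover $X$. Taking $W=U\cap U'$ verifies the remaining hypothesis of the lemma. This proves Proposition~\ref{p_cover}. \qed

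\section{Proof of Proposition~\ref{p_balls}}\label{s4}

Let $U_1,\dots,U_\ell$ be the components of $U$, so that $\ell\leq k$. A point and a $G$-frame in each component give an element $L\in C^G[\ell,U]$. Identify each $U_i$ with $\R^m$ so that the chosen point is the origin and the chosen frame is the standard one. These choices need not be natural in $U$, because the map $e$ does not depend on them.

\begin{lemma}\label{l_free}
The module map $\iota\colon\bbF(\bullet,\ell)\to C^G[\bullet,U]$, $c\mapsto L\circ c$, is an equivalence.
\end{lemma}

\begin{proof}
The map respects the decompositions~\eqref{eq_category} and~\eqref{eq_split}, so we may assume $U=\R^m$. In arity $j$ it is then a map of principal $G^{\times j}$-bundles covering the inclusion
$$
\F_m(j)=\{0\}\times\F_m(j)\ \subset\ C[j,\R^m]\ \subset\ (\R^m)^{\times j}\times K.
$$
Since $\kappa(tx)=\kappa(x)$ for $t>0$, the map $(x,y)\mapsto(tx,y)$ preserves the closed set $C[j,\R^m]$ for $0<t\leq1$, and hence also for $t=0$. This is a deformation retraction of $C[j,\R^m]$ onto $\{0\}\times\F_m(j)$. So $\iota$ covers an equivalence of bases and is itself an equivalence.
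\end{proof}

The next lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{l_jet}
The map $\Emb(U,N)\to\calN(\ell)$, $f\mapsto ev_f(L)$, is an equivalence.
\end{lemma}

\begin{proof}
The map records the value and derivative of $f$ at each origin. A manifold with corners is equivalent to its interior, so we may replace $\calN(\ell)$ by the space of framed configurations of distinct points. Let $\lambda_z$ be a family of such configurations parametrized by a disc $D$, and let $f_z$, $z\in\partial D$, be a family of embeddings lifting it. It suffices to find a lift over $D$ whose restriction to $\partial D$ is homotopic to $f_z$ through lifts.

Choose a complete Riemannian metric on $N$. For $v\in U_i=\R^m$, with $(y,\alpha)$ the $i$-th framed point of $\lambda_z$, put
$$
g_z(v)=\exp_y(\alpha v),\qquad
h_{z,t}(v)=\exp_y\bigl((1-t)\exp_y^{-1}f_z(v)+t\,\alpha v\bigr).
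$$
The second formula is for $z\in\partial D$, $t\in[0,1]$ and small $v$. The values and derivatives of all these maps at the origins are given by $\lambda_z$. By compactness there is an $\varepsilon>0$ such that all of them are defined and are embeddings on the union $U_\varepsilon$ of the $\varepsilon$-balls around the origins.

Let $\rho\colon U\to U_\varepsilon$ be a radial embedding equal to the identity near the origins. Then $g_z\rho$ is a lift over $D$. On $\partial D$ it is joined to $f_z\rho$ by the lifts $h_{z,t}\rho$. In turn $f_z\rho$ is joined to $f_z$ by the lifts $f_z\circ((1-t)\rho+t\cdot\mathrm{id})$.
\end{proof}

The module map $ev_f\circ\iota$ sends the identity of $\ell$ to $ev_f(L)$. Hence the square
$$
\begin{CD}
\Emb(U,N) @>{e}>> \hRmod_{\leq k}\bigl(C^G[\bullet,U],\calN\bigr)\\
@VVV @VV{\iota^*}V\\
\calN(\ell) @>>> \hRmod_{\leq k}\bigl(\bbF(\bullet,\ell),\calN\bigr)
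\end{CD}
$$
commutes. Its left arrow is an equivalence by Lemma~\ref{l_jet}, its bottom arrow by~(c), and its right arrow by Lemma~\ref{l_free} and~(a). So $e$ is an equivalence. This proves Proposition~\ref{p_balls} and completes the proof of Theorem~\ref{t_main}. \qed

\section{The sheaf property}\label{s5}

We never used that the functors in Theorem~\ref{t_main} are homotopy $\J_k$-sheaves. This now follows as well.

\begin{corollary}
Let $\{W_i\}_{i\in I}$ be open subsets of $M$ such that every finite set of at most $k$ points lies in one of them. For a finite non-empty $S\subset I$ put $W_S=\bigcap_{i\in S}W_i$. Then $R_k(M)\to\holim_S R_k(W_S)$ is an equivalence, and the same holds with $T_k\Emb(-,N)$ in place of $R_k$.
\end{corollary}

\begin{proof}
Order the sets $S$ by reverse inclusion. For $j\leq k$ the open sets $X_S=C^G[j,W_S]$ cover $C^G[j,M]$, and $X_S\cap X_{S'}=X_{S\cup S'}$. The claim for $R_k$ follows from Lemma~\ref{l_cover}, (a) and~(b). The claim for $T_k\Emb(-,N)$ then follows from the naturality of~\eqref{eq_main}.
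\end{proof}

\end{document}
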